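\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\newcommand{\pn}{{\rm pn}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A short proof of Gallai's Conjecture\\ for graphs with treewidth at most $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path decomposition of a graph is a partition of its edges into paths.
According to a conjecture of Gallai (1966), $\floor{(n+1)/2}$ paths suffice for every connected graph with $n$ vertices.
Botler, Sambinelli, Coelho, and Lee (2017) showed that $\floor{n/2}$ paths suffice for every connected graph with treewidth at most $3$ other than $K_3$ and $K_5-e$.
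In this paper, we give a short proof of their theorem that assumes no earlier result on path decompositions.
As in previous proofs, we spend one path to eliminate two vertices of degree at most $3$.
We choose these vertices so that the hardest configuration in those proofs never has to be reduced.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs in this paper are finite and simple.
To \emph{decompose} a graph $G$ is to partition its edges into subgraphs, and the \emph{path number} $\pn(G)$ is the least number of paths into which $G$ can be decomposed.
The central problem about this parameter is the following (see~\cite{Lovasz}).

\begin{conjecture}[Gallai, 1966]\label{conj:gallai}
Every connected graph $G$ with $n$ vertices satisfies $\pn(G)\le\floor{(n+1)/2}$.
\end{conjecture}

We call $G$ a \emph{Gallai graph} if it satisfies the stronger bound $\pn(G)\le\floor{|V(G)|/2}$.
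Lov\'asz~\cite{Lovasz} proved this bound when at most one vertex has even degree, and Pyber~\cite{Pyber} proved it when the vertices of even degree induce a forest.
It fails for $K_3$ and for $K_5^-$, the complete graph on five vertices minus an edge.
In 2017, Botler, Sambinelli, Coelho, and Lee~\cite{BSCL} proved that these are the only connected graphs with treewidth at most $3$ for which it fails (Theorem~\ref{thm:main} below).
The same conclusion was later obtained by Blanch\'e, Bonamy, and Bonichon~\cite{BBB} for planar graphs, and by Zhang, Liu, and Hong for $3$-degenerate graphs~\cite{ZLH24} and, recently, for $K_5$-minor-free graphs~\cite{ZLH26}.
The last two classes contain all graphs with treewidth at most $3$.

The proof in~\cite{BSCL} studies a minimum counterexample through its small edge-cuts and its vertices of degree at most $3$.
It then describes the $3$-trees that survive this analysis, and finishes with the theorems of Lov\'asz and Pyber.
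The shortest alternative that we know is implicit in~\cite[Section~2]{ZLH26}, where every pair of vertices of small degree is shown to be reducible.
That argument uses a lemma on cut-vertices and three lemmas quoted from~\cite{ZLH24}.
In both proofs, the most resistant configuration is a pair of vertices of degree $3$ with exactly two common neighbors.
It is the reason for the final stage of the proof in~\cite{BSCL}, and in~\cite{ZLH26} it takes a table of six cases, several further subcases, and two more lemmas.

Our contribution is a proof in which this configuration needs no separate treatment.
Let $u$ and $v$ be vertices of degree at most $3$ with common neighbors $a$ and $b$.
We join them by any path that avoids $a$ and $b$, instead of a shortest path.
One parity argument then covers two common neighbors, three common neighbors, and vertices of degree $2$ together.
It breaks down only when $\{a,b\}$ separates two vertices $u$ and $v$ of degree $3$, and in that case we find a better partner for $u$ on its own side of the separator.
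The whole proof consists of two lemmas, a standard fact on treewidth, and two claims.

The remaining ingredients have earlier sources, although we prove all that we use.
The plan of removing one path, eliminating two vertices, and absorbing the components $K_3$ and $K_5^-$ comes from~\cite{BSCL}.
Lemma~\ref{lem:cycle} is a variant of Lemma~2.3 there, which follows Botler and Jim\'enez~\cite{BJ}, and the decomposition of a subdivided $K_5^-$ is Proposition~2.8 there.
Prolonging a path that ends at a vertex of odd degree is a standard device.
The local moves in Claims~\ref{cl:far} and~\ref{cl:near} have close counterparts in~\cite{BBB} and in~\cite[Lemmas~2.5 and~2.8]{ZLH26}; in particular, Claim~\ref{cl:far} uses the same rule as Case~1 of the latter lemma.

Section~\ref{sec:reducing} introduces reducing paths, Section~\ref{sec:treewidth} contains the proof of the theorem, and Section~\ref{sec:conclusion} closes with some remarks.

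\subsection*{Notation}

For undefined terms, including minors and tree-decompositions, see~\cite{Diestel}.
We use without comment that taking a minor does not increase the treewidth.
A vertex is \emph{odd} or \emph{even} according to its degree, and it is \emph{small} if its degree is at most $3$.
These words, the degree $d(v)$, and the neighborhood $N(v)$ refer to $G$ unless another graph is named.
Paths are written as sequences of vertices, and $+$ denotes the union of graphs.
Deleting edges does not delete vertices, and $G-ab=G$ if $ab\notin E(G)$.
Two graphs \emph{meet} if they share a vertex.
A \emph{chord} of a cycle $C$ is an edge outside $C$ with both ends on $C$.

\section{Reducing paths}\label{sec:reducing}

In this section, we describe the only reduction that we need.
It widens the notion of reducing path in~\cite{BSCL}.

A path $P$ in a graph $G$, with at least one edge, is \emph{reducing} if there are two vertices $u,v$ and a simple graph $G'$ on $V(G)\setminus\{u,v\}$ with the following properties.
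The graph $G-E(P)$ is obtained from $G'$ by inserting each of $u$ and $v$ as an isolated vertex, as a vertex subdividing an edge, or as a leaf attached to a vertex of $G'$, and
\begin{enumerate}[(R1)]
\item a vertex that receives a leaf is odd in $G'$, receives only one leaf, and lies in a component of $G'$ that meets $P$;
\item no component of $G'$ isomorphic to $K_3$ is subdivided by both $u$ and $v$.
\end{enumerate}
We allow $u$ and $v$ to subdivide the same edge.
Observe that $G'$ is a minor of $G$, and that a vertex receiving one leaf is odd in $G'$ exactly when it is even in $G-E(P)$.

The first lemma lets a path absorb a cycle.

\begin{lemma}\label{lem:cycle}
Let $P$ be a path and $C$ a cycle that meet and have no common edge.
If $C$ has length at most $4$, or $P$ contains at most one chord of $C$, then $P+C$ can be decomposed into two paths.
\end{lemma}

\begin{proof}
Traverse $P$ from one end, and let $x$ be its first vertex on $C$.
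Split $P$ at $x$ into an initial part $P_1$ and a final part $P_2$.
By the hypothesis, $P$ contains at most one chord incident with a neighbor of $x$ on $C$.
Hence one of these two neighbors, say $y$, is not entered by $P$ along a chord.
If $y\notin V(P)$, take the paths $P_1+(C-xy)$ and $P_2+xy$.
Otherwise the predecessor $z$ of $y$ on $P$ lies on $P_2$ and not on $C$, and we take the paths $P_1+(C-xy)+yz$ and $(P_2-yz)+xy$.
\end{proof}

The second lemma shows that a reducing path provides an induction step, even when $G'$ has exceptional components.

\begin{lemma}\label{lem:reducing}
Let $P$ be a reducing path of a connected graph $G$, and let $G'$ be as above.
If each component of $G'$ is a Gallai graph or a copy of $K_3$ or $K_5^-$, then $G$ is a Gallai graph.
\end{lemma}

\begin{proof}
Inserting $u$ or $v$ does not increase the number of paths or of cycles in a decomposition into paths and cycles.
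Indeed, a subdivision only lengthens one member, and the edge at a leaf prolongs a path ending at its neighbor.
Such a path exists because, by~(R1), this neighbor is odd before the leaf is attached.

Let $K'$ be a component of $G'$, and let $K$ be the component of $G-E(P)$ that arises from it.
As $G$ is connected, $K$ meets $P$.
We decompose $K$ into at most $\floor{|V(K')|/2}$ members.
All of them will be paths, except possibly for one cycle that satisfies the hypotheses of Lemma~\ref{lem:cycle} with $P$.
If $K'$ is a Gallai graph, the previous paragraph does this.
Three cases remain.
\begin{itemize}
\item $K'$ is a triangle.
It receives no leaf, so by~(R2) $K$ is a cycle of length $3$ or $4$.
This cycle is the only member.

\item $K'$ is a copy of $K_5^-$ and none of its edges is subdivided.
Then $K'$ meets $P$, by~(R1) if it receives a leaf and because $K'=K$ otherwise.
Decompose $K'$ into a $5$-cycle and a path, and let the path take the leaves.
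The cycle meets $P$, and the only chord that $P$ can contain is the edge missing from $K'$.

\item $K'$ is a copy of $K_5^-$ and one of its edges is subdivided by $w\in\{u,v\}$.
Let $p,q$ be the non-adjacent vertices of $K'$ and let $x,y,z$ be the others.
By symmetry, $w$ subdivides $xp$ or $xy$.
After inserting $w$, the graph decomposes into the paths
\[
wxyqzp,\ \ wpyzxq \qquad\text{or}\qquad wxzqyp,\ \ wyzpxq,
\]
respectively.
Inserting the other vertex, if it belongs to $K$, keeps two paths.
\end{itemize}

Together with $P$, we have decomposed $G$ into at most $1+\floor{(|V(G)|-2)/2}=\floor{|V(G)|/2}$ paths and cycles.
The cycles $C_1,\dots,C_k$ among them are vertex-disjoint, since they lie in different components of $G-E(P)$.
Suppose that $P+C_1+\dots+C_{i-1}$ has been decomposed into $i$ paths.
One of these paths meets $C_i$, and every chord of $C_i$ that it contains is an edge of $P$.
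By Lemma~\ref{lem:cycle}, we can replace this path and $C_i$ by two paths.
Doing so for $i=1,\dots,k$ removes all cycles without changing the number of members.
\end{proof}

\section{Graphs with treewidth at most three}\label{sec:treewidth}

In this section, we prove the theorem.
The following well-known fact supplies the vertices to be eliminated.

\begin{fact}\label{fact:small}
A graph with treewidth at most $3$ has at most four vertices or has two non-adjacent small vertices.
Consequently, every clique other than the whole vertex set misses some small vertex.
\end{fact}

\begin{proof}
Take a tree-decomposition with bags of size at most $4$ and with as few bags as possible.
If there is only one bag, there are at most four vertices, all of them small.
Otherwise consider two leaves of the tree.
By minimality, the bag at each leaf has a vertex that lies in no other bag, and so contains all neighbors of that vertex.
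These two vertices are small and non-adjacent, and a clique contains at most one of them.
\end{proof}

\begin{theorem}[Botler, Sambinelli, Coelho, and Lee~\cite{BSCL}]\label{thm:main}
If $G$ is a connected graph with $n$ vertices and treewidth at most $3$, and $G$ is isomorphic to neither $K_3$ nor $K_5^-$, then $\pn(G)\le\floor{n/2}$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices.
The theorem holds for all connected minors of $G$ with fewer vertices, so by Lemma~\ref{lem:reducing}, $G$ has no reducing path.
We prove each of the next two claims by exhibiting a reducing path $P$.
We say how $u$ and $v$ appear in $G-E(P)$, which determines $G'$.

\begin{claim}\label{cl:far}
Any two non-adjacent small vertices have at least two common neighbors.
\end{claim}

\begin{proof}
Suppose that $u$ and $v$ are small and non-adjacent, and have at most one common neighbor.
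Let $Q$ be a shortest path from $u$ to $v$, and put $A=N(u)\setminus V(Q)$ and $B=N(v)\setminus V(Q)$.
The path $Q$ contains exactly one neighbor of $u$ and one of $v$, and it contains their common neighbor if there is one.
Thus $A$ and $B$ are disjoint and have size at most $2$.
Extend $Q$ at $u$ as follows.
\begin{itemize}
\item If $|A|\le1$, add the edge from $u$ to $A$, if there is one.
Then $u$ becomes isolated.
\item If $A=\{a,b\}$ and $ab\notin E(G)$, add nothing.
Then $u$ subdivides a new edge $ab$ of $G'$.
\item If $A=\{a,b\}$ and $ab\in E(G)$, add $ua$, followed by $ab$ if $b$ is odd.
Then $u$ becomes a leaf at $b$, and $b$ is left with even degree.
Either $b$ is on the extended path, or $b$ is adjacent in $G'$ to the vertex $a$ of that path.
\end{itemize}
Extend $Q$ at $v$ by the same rule, using $B$.
Since $A$, $B$, and $V(Q)$ are pairwise disjoint, the result is a path $P$, and neither extension affects the other.
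For the same reason, two leaves have different neighbors and two subdivided edges are disjoint.
Hence (R1) and (R2) hold, and $P$ is reducing.
\end{proof}

\begin{claim}\label{cl:near}
If two small vertices $u$ and $v$ have distinct common neighbors $a$ and $b$, then $u$ and $v$ have degree $3$ and lie in different components of $G-\{a,b\}$.
\end{claim}

\begin{proof}
Suppose otherwise, and assume that $d(v)\le d(u)$.
We define a path $S$ in $G-\{a,b\}$ that ends at $u$.
If $d(v)=3$, let $S$ be any path from $v$ to $u$ in $G-\{a,b\}$.
If $d(v)=2$, let $S$ consist of $u$ and the third edge at $u$, if there is one.
In both cases, the edges at $u$ or $v$ that are not on $S$ are exactly $ua$, $ub$, $va$, and $vb$.

\smallskip
\noindent\textbf{Case 1:} \emph{one of $a$ and $b$, say $a$, is even in $G-ab$.}
Let $P$ be $S+ub$, followed by $ba$ if $ab\in E(G)$.
Then $u$ is a leaf at $a$, and $v$ subdivides an edge $ab$ of $G'$.
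The vertex $a$ is even in $G-E(P)$ and is adjacent in $G'$ to $b\in V(P)$, so $P$ is reducing.

\smallskip
\noindent\textbf{Case 2:} \emph{$ab\notin E(G)$, and $a$ and $b$ are odd.}
If $d(v)=2$, let $P=S+ubva$; then $u$ is a leaf at $a$, and $v$ is isolated.
If $d(v)=3$, let $P=av+S+ub$; then $u$ is a leaf at $a$, and $v$ is a leaf at $b$.
Each vertex that receives a leaf is an end of $P$, and hence is even in $G-E(P)$.
So $P$ is reducing.

\smallskip
\noindent\textbf{Case 3:} \emph{$ab\in E(G)$, and $a$ and $b$ are even.}
This is the only remaining possibility.
We choose $P$ as follows.
\begin{enumerate}[(i)]
\item If $u$ and $v$ are non-adjacent and have no third common neighbor, let $P$ be $uabv$ extended by the third edges at $u$ and $v$, where they exist.
Then $u$ is a leaf at $b$, and $v$ is a leaf at $a$.
Both $a$ and $b$ are internal vertices of $P$, so they stay even and $P$ is reducing.
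\item If $u$ and $v$ are adjacent, let $P=uabv$.
Then $G-E(P)$ arises from $G'=G-\{u,v\}$ by subdividing $ab$ into $avub$.
\item If $u$ and $v$ have a third common neighbor $c$, then $bc\in E(G)$.
Otherwise Case~1 or Case~2 would apply to the common neighbors $b$ and $c$, with $S=vau$.
Let $P=uabcv$.
Then $G-E(P)$ arises from $G'=G-\{u,v\}$ by subdividing $ab$ into $avb$ and $bc$ into $buc$.
\end{enumerate}
In (ii) and (iii) the graph $G'$ is connected, so $P$ is reducing unless $G'$ is a triangle.
If it is, then in (iii) $G$ is a copy of $K_5^-$, and in (ii) $G$ decomposes into the paths $wabuv$ and $wbvau$, where $w$ is the third vertex of $G'$.
Neither graph is a counterexample.
\end{proof}

It remains to choose the pair.
Since $K_1$, $K_2$, and $K_4$ are Gallai graphs, Fact~\ref{fact:small} shows that $G$ is not complete and has two non-adjacent small vertices $u$ and $v$.
By Claim~\ref{cl:far}, they have two common neighbors $a$ and $b$.
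Let $X$ be the vertex set of the component of $G-\{a,b\}$ that contains $u$.
By Claim~\ref{cl:near}, we have $v\notin X$ and $d(u)=3$, so $|X|\ge2$.

The graph $H=G[X\cup\{a,b\}]+ab$ is a minor of $G$, because the path $avb$ can be contracted to the edge $ab$.
The vertices of $X$ have the same degrees in $H$ as in $G$.
Applying Fact~\ref{fact:small} to the clique $\{u,a,b\}$ of $H$, we obtain a small vertex $w\in X\setminus\{u\}$.
Now $w$ and $v$ are non-adjacent, and their common neighbors lie in $\{a,b\}$.
By Claim~\ref{cl:far}, $w$ is adjacent to both $a$ and $b$.
Thus $u$ and $w$ are small vertices with common neighbors $a$ and $b$ that lie in the same component of $G-\{a,b\}$.
This contradicts Claim~\ref{cl:near}.
\end{proof}

The two exceptions are genuine.
Clearly $\pn(K_3)=2$.
The graph $K_5^-$ has nine edges, so two paths cannot cover it, while a decomposition into a $5$-cycle and a path gives three paths.
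Both graphs therefore meet the bound of Conjecture~\ref{conj:gallai} with equality.

\begin{corollary}
Conjecture~\ref{conj:gallai} holds for all connected graphs with treewidth at most $3$.
\end{corollary}

\section{Concluding remarks}\label{sec:conclusion}

Treewidth entered the proof only through closure under minors and Fact~\ref{fact:small}.
The argument therefore applies to any minor-closed class in which every graph with at least five vertices has two non-adjacent small vertices.
It does not recover the more general theorems of~\cite{ZLH24,ZLH26}, since the graphs considered there need not have two small vertices.

The paper~\cite{BSCL} also verifies Haj\'os' Conjecture for treewidth at most $3$: such a graph with $n\ge1$ vertices, all of them even, decomposes into at most $\floor{(n-1)/2}$ cycles.
That proof is already short, and we only recall it.
Use induction on $n$, the case $n\le2$ being trivial.
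A graph that is not $2$-connected is the union of two smaller graphs that have only even vertices and share at most one vertex, and their bounds add up to at most $\floor{(n-1)/2}$.
A $2$-connected graph has two vertices of degree $2$, by Fact~\ref{fact:small}, and they lie on a common cycle.
Removing the edges of this cycle and the two vertices completes the induction.

\end{document}
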